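\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\mN}{{m^N_T}}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\He}{Hess}
\DeclareMathOperator{\id}{id}

\title{A short proof of the free energy criterion for log-Sobolev inequalities in mean-field particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Bodineau and Dagallier showed that a mean-field Gibbs measure satisfies a log-Sobolev inequality uniformly in the number of particles when its coarse grained free energy is strongly convex.
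We give a short proof of this theorem, under the same assumptions, from classical facts only.
It needs neither a renormalised measure nor the uniform log-Sobolev inequality for flat convex interactions.
By conditioning on all particles but one, we bound the error in the mean-field equation by the Fisher information. We then compare the Gibbs measure with a single product measure.
The argument also yields their Polyak--\L ojasiewicz criterion for quadratic interactions, and shows that a uniform log-Sobolev inequality is equivalent to a stability property of the mean-field equation.
\end{abstract}

\section{Introduction}

Let $V:\R^d\to\R$ be a confinement potential, $W:\R^d\times\R^d\to\R$ a symmetric interaction, and $T>0$ a temperature.
The equilibrium of $N$ Langevin particles with these potentials is the mean-field measure
\begin{equation}\label{eq:mN}
\mN(dx)=\frac1{Z^N_T}\exp\Big[-\frac1{2TN}\sum_{i,j=1}^NW(x_i,x_j)\Big]\prod_{i=1}^N\alpha_V(dx_i),
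\end{equation}
where $\alpha_V$ is the probability measure proportional to $e^{-V(x)}dx$.
We work in the setting of Bauerschmidt, Bodineau and Dagallier~\cite{BBD}, including their standing assumption that
\begin{equation}\label{eq:Z}
Z^N_T<\infty\qquad\text{for all }T>0,\ N\ge1.
\end{equation}
Write $H(\nu|\mu)=\E_\nu[\log\frac{d\nu}{d\mu}]$ for the relative entropy.
Up to an additive constant, the free energy of a probability measure $\rho$ on $\R^d$ is
\begin{equation}\label{eq:F}
\cF_T(\rho)=H(\rho|\alpha_V)+\frac1{2T}\int W(x,y)\,\rho(dx)\rho(dy),
\end{equation}
with the value $+\infty$ when the entropy is infinite.
A probability measure $\mu$ satisfies a log-Sobolev inequality with constant $\gamma>0$ if
\begin{equation}\label{eq:LSI}
\ent_\mu(F^2):=\E_\mu[F^2\log F^2]-\E_\mu[F^2]\log\E_\mu[F^2]\le\frac2\gamma\,\E_\mu\big[|\nabla F|^2\big]
\end{equation}
for all smooth compactly supported $F$.
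The problem is to read from $\cF_T$ whether $\mN$ satisfies~\eqref{eq:LSI} with a constant independent of $N$.

\medskip

Uniform bounds were obtained in~\cite{GLWZ} for weak interactions, and their relation to phase transitions was studied in~\cite{DGPS}.
Flat convex interactions of any strength were treated in~\cite{Wang24,CNZ}, and perturbations of them in~\cite{Mon24}.
The main theorem of~\cite{BBD}, Theorem~\ref{thm:general} below, allows an additional attractive part, which may cause a phase transition.

The proof in~\cite{BBD} follows the two-scale method of~\cite{BB}.
A Gaussian field decouples the attractive part, after truncation to finitely many modes.
Given the field, the particles have a flat convex interaction and the theorem of Wang~\cite{Wang24} applies. That theorem rests in turn on a defective log-Sobolev inequality from~\cite{CRW} and on a $\Gamma_2$ argument.
One must then compare the law of the field with its large $N$ limit, and control large fields, for which the conditional log-Sobolev constant degenerates.
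Monmarch\'e~\cite{Mon26} recently extended this scheme to more general energies. For finitely many attractive modes and a unique minimiser, he deduced the uniform log-Sobolev inequality from a Polyak--\L ojasiewicz inequality for $\cF_T$.
By a different method, based on revealing the particles one at a time, Wang~\cite{Wang25} obtained defective log-Sobolev inequalities without flat convexity.

\medskip

Our proof does not decompose the measure, and it uses no earlier result on interacting particles.
The interaction is a quadratic form in an empirical average $S=\frac1N\sum_i\Phi(x_i)$, and the mean-field equation for this average reads $u=b(u)$.
There are three steps.
\begin{enumerate}
\item Under a test measure $\nu$, the mean square of $\sqrt N\,(S-b(S))$ is at most $C(1+I)$, where $I$ is the Fisher information of $\nu$ relative to $\mN$. This holds at every temperature.
\item Strong convexity makes the equation stable: $\|u-u_*\|\le K\|u-b(u)\|$, where $u_*$ is its solution. The bound of the first step thus passes to $\sqrt N\,(S-u_*)$.
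\item The logarithm of the density of $\mN$ with respect to a suitable product measure is a quadratic form in $\sqrt N\,(S-u_*)$, up to a constant. The bound just obtained is enough to transfer the log-Sobolev inequality from that product measure.
\end{enumerate}

The first step is a Fisher information version of Chatterjee's observation that the Curie--Weiss magnetisation approximately solves the mean-field equation~\cite[Section~3.3]{Cha}.
Comparison with a product measure is a standard device in this subject, see e.g.~\cite{CRW,CNZ,BBD,Wang25}, and the plan of tightening a defective inequality is that of~\cite{Wang24}.
The Poincar\'e inequality needed for the tightening is obtained here by a truncation. This is an elementary instance of the principle that a defective log-Sobolev inequality and a weak Poincar\'e inequality together give a spectral gap~\cite{Aida,RW}; see also~\cite{AS}.
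What we add is the estimate of the first step and its combination with the stability estimate of the second.

\medskip

The two criteria of~\cite{BBD} are stated in the next subsections. Both concern the following confinement potentials.

\begin{assumption}[Assumptions on $V$]\label{ass:V}
The function $V$ is $C^2$ and $V=V_c+\tilde V$, with $V_c\in C^2$, $\He V_c\ge\id$, and $\tilde V$ either bounded or Lipschitz.
\end{assumption}

\subsection{Quadratic interactions}

When $W(x,y)=-(x,y)$, the interaction sees only the mean of $\rho$, and the coarse grained free energy is
\begin{equation}
\hat\cF_T(m)=\inf\Big\{\cF_T(\rho):\int x\,\rho(dx)=m\Big\},\qquad m\in\R^d.
\end{equation}

\begin{theorem}[{\cite[Section~1.1]{BBD}}]\label{thm:quadratic}
Let $W(x,y)=-(x,y)$ and suppose that~\eqref{eq:Z} and Assumption~\ref{ass:V} hold.
Assume that $\cF_T$ has a unique minimiser, as is the case above the critical temperature, and that for some $\gamma_{\rm PL}>0$,
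\begin{equation}\label{eq:PL}
\hat\cF_T(m)-\inf\hat\cF_T\le\frac1{2\gamma_{\rm PL}}|\nabla\hat\cF_T(m)|^2,\qquad m\in\R^d.
\end{equation}
Then the measures $\mN$, $N\ge1$, satisfy~\eqref{eq:LSI} with a common constant.
\end{theorem}

The proof in~\cite{BBD} uses the low temperature asymptotics of log-Sobolev constants from~\cite{CS}. These are not needed here.

\subsection{General interactions}

\begin{assumption}[Assumptions on $W$]\label{ass:W}
One has $W=W^+-W^-$ for symmetric $C^2$ functions $W^\pm$ with the following properties.
\begin{itemize}
\item $W^+$ and $\He W^+$ are bounded, and $W^+$ is flat convex: the map $\rho\mapsto\int W^+d\rho^{\otimes2}$ is convex on probability measures.
\item There are $\alpha\ge0$, weights $w^-_k\ge0$ and functions $n_k:\R^d\to[-1,1]$, $k\ge0$, such that
\begin{equation}\label{eq:Wminus}
W^-(x,y)=\alpha\,(x,y)+\sum_{k\ge0}w_k^-n_k(x)n_k(y),
\qquad
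\sum_{k\ge0}w_k^-\sup_x|\nabla n_k(x)|^2<\infty,
\end{equation}
and $W^-(x,y)-\alpha\,(x,y)$ is bounded.
\end{itemize}
\end{assumption}

The coordinates are counted among the modes by setting $n_{-i}(x)=x^{(i)}$ and $w^-_{-i}=\alpha$ for $1\le i\le d$.
With $\bfm(\rho)=(\int n_k\,d\rho)_{k\ge-d}$, the coarse grained free energy is now
\begin{equation}
\hat\cF_T(\bfm)=\inf\big\{\cF_T(\rho):\bfm(\rho)=\bfm\big\},\qquad\inf\emptyset=+\infty.
\end{equation}
It is called \emph{strongly convex} if, for some $\delta>0$, all $\bfm^0,\bfm^1$ and all $t\in[0,1]$,
\begin{equation}\label{eq:convex}
\hat\cF_T\big((1-t)\bfm^0+t\bfm^1\big)\le(1-t)\hat\cF_T(\bfm^0)+t\hat\cF_T(\bfm^1)-\frac\delta2t(1-t)\sum_{k\ge-d}w_k^-(m^1_k-m^0_k)^2.
\end{equation}

\begin{theorem}[Main theorem, {\cite[Section~1.3]{BBD}}]\label{thm:general}
Suppose that~\eqref{eq:Z} and Assumptions~\ref{ass:V} and~\ref{ass:W} hold, and that $\hat\cF_T$ is strongly convex.
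Then the measures $\mN$, $N\ge1$, satisfy~\eqref{eq:LSI} with a common constant.
\end{theorem}

Both theorems follow from a necessary and sufficient condition, Theorem~\ref{thm:stable}, which is proved in Section~\ref{sec:criterion} and verified in Section~\ref{sec:free}.
The classical inequalities we use are stated in Appendix~\ref{app}.

\subsection{Possible generalisations}

Two further results of~\cite{BBD} are not recovered by our argument, and suggest the following questions.
\begin{enumerate}
\item For double well potentials with quadratic interaction, the log-Sobolev constant is shown in~\cite{BBD} to vanish linearly at the critical temperature. Our lower bound is much smaller there, because of the truncation in Section~\ref{sec:proofstable}. Can this step be done with a polynomial loss?
\item Quadratic interactions on graphs of large degree are also treated in~\cite{BBD}. The field then varies from site to site. Is there a version of Theorem~\ref{thm:stable} for such models?
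\end{enumerate}

\section{A criterion on the mean-field equation}\label{sec:criterion}

From now on $T$ is fixed, and~\eqref{eq:Z} and Assumptions~\ref{ass:V} and~\ref{ass:W} are in force.
Constants $C,c>0$ never depend on $N$ or on the test function, and $C$ may change from line to line.
Gradients of locally Lipschitz functions are taken almost everywhere.
The Fisher information of $\nu=F^2\mu$ is
\begin{equation}
I(\nu|\mu)=\E_\nu\Big[\Big|\nabla\log\frac{d\nu}{d\mu}\Big|^2\Big]=4\,\E_\mu\big[|\nabla F|^2\big],
\end{equation}
so that~\eqref{eq:LSI} reads $H(\nu|\mu)\le I(\nu|\mu)/(2\gamma)$. Directly from the definition,
\begin{equation}\label{eq:change}
I(\nu|\mu)\le2I(\nu|\mu')+2\,\E_\nu\big[|\nabla h|^2\big]\qquad\text{if }\mu'\propto e^h\mu.
\end{equation}
By a \emph{test measure} we mean a probability measure $\nu=F^2\mN$ with $F$ bounded and Lipschitz. We then write $I=I(\nu|\mN)$.

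\subsection{Modes and mean-field equation}

We first put $W^-$ and $W^+$ on the same footing.
By~\eqref{eq:Wminus}, $W^-(x,y)=(n(x),n(y))$, where $n=((w_k^-)^{1/2}n_k)_{k\ge-d}$ is a Lipschitz map into $\bbH^-=\ell^2$.
Its first $d$ components are linear. The remaining part is bounded, since its squared norm is $W^-(x,x)-\alpha|x|^2$.

Flat convexity says that $\int W^+d\sigma^{\otimes2}\ge0$ for signed measures $\sigma$ of total mass zero.
Taking $\sigma=\sum_jc_j(\delta_{y_j}-\delta_0)$ shows that the right-hand side below is a positive semidefinite kernel.
Every such kernel is a Gram kernel~\cite{Aro}: there is a map $p$ from $\R^d$ to a Hilbert space $\bbH^+$ with
\begin{equation}
(p(x),p(y))=W^+(x,y)-W^+(x,0)-W^+(0,y)+W^+(0,0).
\end{equation}
The map $p$ is bounded because $W^+$ is. It is Lipschitz because $\He W^+$ is bounded:
\begin{equation}
\|p(x)-p(y)\|^2=W^+(x,x)-2W^+(x,y)+W^+(y,y)\le C|x-y|^2.
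\end{equation}

On $\bbH=\bbH^-\oplus\bbH^+$, let $J(u^-,u^+)=(u^-,-u^+)$. Set $\Phi=T^{-1/2}(n,p):\R^d\to\bbH$ and let $L>0$ be a Lipschitz constant for $\Phi$.
With $\rho_0\propto e^{-W^+(\cdot,0)/T}\alpha_V$, the definitions~\eqref{eq:mN} and~\eqref{eq:F} become
\begin{gather}
\mN\propto e^{\frac N2(S,JS)}\rho_0^{\otimes N},\qquad S=\frac1N\sum_{i=1}^N\Phi(x_i),\label{eq:mNS}\\
\cF_T(\rho)=H(\rho|\rho_0)-\tfrac12\big(\E_\rho[\Phi],J\,\E_\rho[\Phi]\big)+\text{constant}.\label{eq:FS}
\end{gather}
Let $\cU\subset\bbH$ be the closed convex hull of $\{0\}\cup\Phi(\R^d)$. For $u\in\cU$, define a probability measure $\rho_u$ and two vectors by
\begin{equation}
\rho_u\propto e^{(Ju,\Phi)}\rho_0,\qquad b(u)=\E_{\rho_u}[\Phi],\qquad D(u)=u-b(u).
\end{equation}
The \emph{mean-field equation} is $D(u)=0$. We call it \emph{stable} if there is $K<\infty$ such that
\begin{equation}\label{eq:stable}
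\|u-v\|\le K\big(\|D(u)\|+\|D(v)\|\big),\qquad u,v\in\cU.
\end{equation}

\begin{theorem}\label{thm:stable}
The measures $\mN$, $N\ge1$, satisfy~\eqref{eq:LSI} with a common constant if and only if the mean-field equation is stable.
\end{theorem}

The main ingredient is the following estimate, proved in Section~\ref{sec:approx}. It does not require stability.

\begin{proposition}\label{prop:approx}
For all $N\ge1$ and all test measures $\nu$,
\begin{equation}
N\,\E_\nu\big[\|D(S)\|^2\big]\le C(1+I).
\end{equation}
\end{proposition}

\subsection{Comparison with product measures}

\begin{lemma}\label{lem:one}
The measures $\rho_u$, $u\in\cU$, satisfy~\eqref{eq:LSI} with a common constant $\gamma>0$. The maps $b$ and $D$ are Lipschitz on $\cU$.
\end{lemma}

\begin{proof}
If $\tilde V$ is Lipschitz, its convolution with a wide enough Gaussian has Hessian of norm at most $1/2$ and differs from $\tilde V$ by a bounded function (a trick of Miclo, see~\cite{BGMZ}).
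So in both cases of Assumption~\ref{ass:V}, $V$ is a bounded perturbation of a function with Hessian at least $\frac12\id$.
Apart from their $d$ linear modes, $\Phi(x)$ and hence the elements of $\cU$ are bounded. Thus $(Ju,\Phi)$ is a linear function plus a function bounded uniformly in $u\in\cU$.
The first claim now follows from the Bakry--\'Emery and Holley--Stroock criteria.
Since $I(\rho_u|\rho_v)\le L^2\|u-v\|^2$, Lemma~\ref{lem:mean} gives $\|b(u)-b(v)\|\le L^2\gamma^{-1}\|u-v\|$.
\end{proof}

For any $v\in\cU$, completing the square in~\eqref{eq:mNS} gives
\begin{equation}\label{eq:square}
\mN\propto e^{Q_v}\rho_v^{\otimes N},\qquad Q_v=\frac N2\big(S-v,J(S-v)\big).
\end{equation}
Let $R_v=\sqrt N\,\|S-v\|$. The map $\sqrt N S$ is $L$-Lipschitz on $(\R^d)^N$, so that
\begin{equation}\label{eq:QR}
|Q_v|\le\tfrac12R_v^2,\qquad|\nabla Q_v|\le LR_v,\qquad|\nabla R_v|\le L.
\end{equation}
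The product measure $\rho_v^{\otimes N}$ satisfies~\eqref{eq:LSI} with constant $\gamma$. By~\eqref{eq:change}, every test measure therefore satisfies
\begin{equation}\label{eq:compare}
H(\nu|\rho_v^{\otimes N})\le\frac1\gamma\Big(I+L^2\,\E_\nu[R_v^2]\Big).
\end{equation}
Finally, independence gives
\begin{equation}\label{eq:iid}
\E_{\rho_v^{\otimes N}}[R_v^2]=N\|D(v)\|^2+\E_{\rho_v}\big[\|\Phi-b(v)\|^2\big].
\end{equation}

\subsection{Approximate mean-field equation -- Proof of Proposition~\ref{prop:approx}}\label{sec:approx}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Write $\Phi_i=\Phi(x_i)$ and $M=\frac1N\sum_i\E_\nu[\|\Phi_i\|^2]$. We first check that
\begin{equation}\label{eq:moment}
M\le C(1+I).
\end{equation}
Both $T\|\Phi(x)\|^2$ and $-W(x,x)$ differ from $\alpha|x|^2$ by a bounded function, so~\eqref{eq:Z} with $N=1$ shows that $\E_{\rho_0}[e^{\lambda\|\Phi\|^2}]<\infty$ for every $\lambda$.
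As $R_0^2\le\sum_i\|\Phi_i\|^2$ and $F$ is bounded, $M$ is finite by~\eqref{eq:mNS}.
For $\lambda=1+L^2/\gamma$, the entropy inequality and~\eqref{eq:compare} with $v=0$ give
\begin{equation}
\lambda NM\le H(\nu|\rho_0^{\otimes N})+CN\le I/\gamma+(\lambda-1)NM+CN,
\end{equation}
which implies~\eqref{eq:moment}.

Let $\nu_i$ and $m_i$ be the laws of $x_i$ given $(x_j)_{j\ne i}$ under $\nu$ and $\mN$. Set $\bar\Phi_i=\E_{\nu_i}[\Phi]$ and $S_i=S-\Phi_i/N\in\cU$; neither depends on $x_i$.
Since $ND(S)=\sum_i(\Phi_i-b(S))$, Young's inequality gives
\begin{align}
N\|D(S)\|^2&=\sum_i\big(D(S),\Phi_i-\bar\Phi_i\big)+\sum_i\big(D(S),\bar\Phi_i-b(S)\big)\notag\\
&\le\sum_i\big(D(S),\Phi_i-\bar\Phi_i\big)+\frac12\sum_i\|\bar\Phi_i-b(S)\|^2+\frac N2\|D(S)\|^2.\label{eq:split}
\end{align}
All terms are $\nu$-integrable because $M<\infty$ and $b,D$ are Lipschitz.

In the first sum, $\Phi_i-\bar\Phi_i$ has conditional mean zero, so we may subtract $D(S_i)$ from $D(S)$.
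Using $\|D(S)-D(S_i)\|\le C\|\Phi_i\|/N$ and $\E_\nu[\|\Phi_i-\bar\Phi_i\|^2]\le\E_\nu[\|\Phi_i\|^2]$, we get
\begin{equation}\label{eq:first}
\sum_i\E_\nu\big[\big(D(S),\Phi_i-\bar\Phi_i\big)\big]=\sum_i\E_\nu\big[\big(D(S)-D(S_i),\Phi_i-\bar\Phi_i\big)\big]\le CM.
\end{equation}

For the second sum, \eqref{eq:mNS} shows that $m_i\propto e^{(\Phi,J\Phi)/(2N)}\rho_{S_i}$. The gradient of this exponent has norm at most $L\|\Phi\|/N$.
By Lemma~\ref{lem:mean} and~\eqref{eq:change},
\begin{equation}
\|\bar\Phi_i-b(S_i)\|^2\le C\,I(\nu_i|\rho_{S_i})\le C\,I(\nu_i|m_i)+\frac C{N^2}\E_{\nu_i}\big[\|\Phi\|^2\big].
\end{equation}
The density $d\nu_i/dm_i$ is proportional to $F^2$ as a function of $x_i$, so $\sum_i\E_\nu[I(\nu_i|m_i)]=I$.
Together with $\|b(S)-b(S_i)\|\le C\|\Phi_i\|/N$, this yields
\begin{equation}\label{eq:second}
\sum_i\E_\nu\big[\|\bar\Phi_i-b(S)\|^2\big]\le C(I+M/N).
\end{equation}
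Inserting~\eqref{eq:first} and~\eqref{eq:second} in~\eqref{eq:split} gives $N\,\E_\nu[\|D(S)\|^2]\le C(I+M)$, and~\eqref{eq:moment} concludes the proof.
\end{proof}

\subsection{Log-Sobolev inequality -- Proof of Theorem~\ref{thm:stable}}\label{sec:proofstable}

\begin{proof}[Proof of sufficiency]
Assume~\eqref{eq:stable}.
Proposition~\ref{prop:approx} with $F=1$ and $N\to\infty$ provides points $u_j\in\cU$ with $D(u_j)\to0$.
By~\eqref{eq:stable} they form a Cauchy sequence, and its limit $u_*\in\cU$ solves $D(u_*)=0$.
Set $\mu=\rho_{u_*}^{\otimes N}$, $Q=Q_{u_*}$ and $R=R_{u_*}$.

\medskip\noindent\emph{Defective inequality.}
Stability gives $R\le K\sqrt N\|D(S)\|$. By Proposition~\ref{prop:approx} and then~\eqref{eq:compare}, every test measure satisfies
\begin{equation}\label{eq:key}
\E_\nu[R^2]\le C(1+I),\qquad H(\nu|\mu)\le C(1+I).
\end{equation}
Write $\mN=e^Q\mu/Z$. Then $\log Z=\E_{\mN}[Q]-H(\mN|\mu)\le\frac12\E_{\mN}[R^2]\le C$, by~\eqref{eq:key} with $F=1$. Hence
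\begin{equation}\label{eq:density}
\frac{d\mu}{d\mN}\le Ce^{R^2/2}.
\end{equation}
It follows that $H(\nu|\mN)=H(\nu|\mu)+\E_\nu[\log(d\mu/d\mN)]\le C(1+I)$. By homogeneity, for all bounded Lipschitz $F$,
\begin{equation}\label{eq:defective}
\ent_{\mN}(F^2)\le C\,\E_{\mN}\big[F^2+|\nabla F|^2\big].
\end{equation}

\medskip\noindent\emph{Poincar\'e inequality.}
We claim that, for bounded Lipschitz $F$,
\begin{equation}\label{eq:half}
\E_{\mN}[F^2]\le C\,\E_{\mN}\big[|\nabla F|^2\big]\qquad\text{if }F\ge0\text{ and }\mu(F=0)\ge\tfrac12.
\end{equation}
Normalise $F$ so that $\nu=F^2\mN$ is a test measure. We must bound $I$ from below, and may assume $I\le1$.
The set $A=\{F>1/2\}$ satisfies $\nu(A)\ge3/4$. The entropy inequality for $t\mathbf 1_A$ and~\eqref{eq:key} give
\begin{equation}
\tfrac34t\le H(\nu|\mu)+\log\big(1+e^t\mu(A)\big)\le C+e^t\mu(A),\qquad t>0.
\end{equation}
Choosing $t=\frac43(C+1)$ shows that $\mu(A)\ge c:=e^{-t}$.

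For $\epsilon>0$, consider the truncation
\begin{equation}
G=\big(\min(F,1)-\epsilon R\big)_+ .
\end{equation}
By~\eqref{eq:iid}, $\E_\mu[R]\le C$, so $\E_\mu[G]\ge c/2-C\epsilon$.
On the other hand $\mu(G>0)\le1/2$, so $\E_\mu[G]^2\le\frac12\E_\mu[G^2]$ by the Cauchy--Schwarz inequality; that is, $\E_\mu[G]^2\le\var_\mu(G)$.
As $G$ vanishes on $\{R>1/\epsilon\}$, the Poincar\'e inequality for $\mu$, \eqref{eq:QR} and~\eqref{eq:density} give
\begin{equation}
\E_\mu[G]^2\le\frac2\gamma\Big(\E_\mu\big[|\nabla F|^2\mathbf 1_{R\le1/\epsilon}\big]+\epsilon^2L^2\Big)\le Ce^{1/(2\epsilon^2)}I+C\epsilon^2.
\end{equation}
Therefore $c/2\le C\epsilon+Ce^{1/(4\epsilon^2)}\sqrt I$, with $C$ independent of $\epsilon$. The choice $\epsilon=c/(4C)$ bounds $I$ from below and proves~\eqref{eq:half}.

For an arbitrary bounded Lipschitz $F$, let $a$ be a median of $F$ under $\mu$. Applying~\eqref{eq:half} to the positive and negative parts of $F-a$ and adding the results,
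\begin{equation}\label{eq:poincare}
\var_{\mN}(F)\le\E_{\mN}\big[(F-a)^2\big]\le C\,\E_{\mN}\big[|\nabla F|^2\big].
\end{equation}

\medskip\noindent\emph{Conclusion.}
Rothaus' inequality, \eqref{eq:defective} applied to $F-\E_{\mN}[F]$, and~\eqref{eq:poincare} give
\[
\ent_{\mN}(F^2)\le C\var_{\mN}(F)+C\,\E_{\mN}\big[|\nabla F|^2\big]\le C\,\E_{\mN}\big[|\nabla F|^2\big].\qedhere
\]
\end{proof}

The converse is not needed for Theorems~\ref{thm:quadratic} and~\ref{thm:general}. As in~\cite{GLWZ,DGPS}, it comes from testing on product measures.

\begin{proof}[Proof of necessity]
Let $\gamma_0$ be a common log-Sobolev constant and let $u\in\cU$.
By~\eqref{eq:square}, \eqref{eq:QR} and~\eqref{eq:iid}, $I(\rho_u^{\otimes N}|\mN)\le L^2N\|D(u)\|^2+O(1)$ as $N\to\infty$.
Lemma~\ref{lem:mean}, applied to the $L/\sqrt N$-Lipschitz map $S$, gives
\begin{equation}
\big\|b(u)-\E_{\mN}[S]\big\|\le L^2\gamma_0^{-1}\|D(u)\|+o(1).
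\end{equation}
Adding the same bound for $v$ and letting $N\to\infty$ yields~\eqref{eq:stable} with $K=1+L^2/\gamma_0$.
\end{proof}

\section{Free energy and stability}\label{sec:free}

It remains to deduce~\eqref{eq:stable} from the assumptions on $\hat\cF_T$.
Let $u\in\cU$ and let $\rho$ satisfy $H(\rho|\alpha_V)<\infty$; then $\rho$ has a second moment, as $\alpha_V$ has Gaussian tails. Put $z=\E_\rho[\Phi]-b(u)$.
The definition of $\rho_u$ gives $H(\rho|\rho_0)-H(\rho_u|\rho_0)=H(\rho|\rho_u)+(Ju,z)$.
Expanding the quadratic term of~\eqref{eq:FS} around $b(u)$ and dropping $H(\rho|\rho_u)\ge0$, we obtain
\begin{equation}\label{eq:expand}
\cF_T(\rho)-\cF_T(\rho_u)\ge(JD(u),z)-\tfrac12(z,Jz).
\end{equation}
The two subsections below are independent of each other.

\subsection{Quadratic interaction potential -- Proof of Theorem~\ref{thm:quadratic}}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
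Here we may take $\cU=\bbH=\R^d$, $J=\id$ and $\Phi(x)=x/\sqrt T$.
The logarithmic Laplace transform of $\alpha_V$ is smooth, has positive definite Hessian, and grows superlinearly because $\alpha_V$ has full support.
Its gradient is therefore a diffeomorphism of $\R^d$, and so is the map from $u$ to the mean $m_u=\sqrt T\,b(u)$ of $\rho_u$.
By~\eqref{eq:expand},
\begin{equation}
\hat\cF_T(m)\ge\cF_T(\rho_u)+\frac1{\sqrt T}\big(D(u),m-m_u\big)-\frac1{2T}|m-m_u|^2,
\end{equation}
with equality at $m=m_u$. Thus $\hat\cF_T(m_u)=\cF_T(\rho_u)$, the function $\hat\cF_T$ is smooth, and $\nabla\hat\cF_T(m_u)=D(u)/\sqrt T$.
Moreover $m_u$ minimises $\hat\cF_T$ only if $\rho_u$ minimises $\cF_T$, so $\hat\cF_T$ has a unique minimiser $m^\star$.

We now recall the standard argument by which~\eqref{eq:PL} controls the distance to $m^\star$, see e.g.~\cite{KNS}.
Let $f=\hat\cF_T-\inf\hat\cF_T$. Along the flow $\dot y=-\nabla f(y)$ started at $m\ne m^\star$, \eqref{eq:PL} gives $-\frac d{dt}\sqrt{f(y)}\ge\sqrt{\gamma_{\rm PL}/2}\,|\dot y|$.
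The trajectory thus has length at most $\sqrt{2f(m)/\gamma_{\rm PL}}\le|\nabla f(m)|/\gamma_{\rm PL}$.
It converges to a critical point, which is $m^\star$ by~\eqref{eq:PL}. Hence $|m-m^\star|\le|\nabla f(m)|/\gamma_{\rm PL}$, and taking $m=m_u$,
\begin{equation}
\big|u-m^\star/\sqrt T\big|\le|D(u)|+\frac{|m_u-m^\star|}{\sqrt T}\le\Big(1+\frac1{T\gamma_{\rm PL}}\Big)|D(u)|.
\end{equation}
This implies~\eqref{eq:stable}, and Theorem~\ref{thm:stable} applies.
\end{proof}

\subsection{General interaction potential -- Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
One has $-\frac12(z,Jz)=\frac12\|z\|^2-\|z^-\|^2$, where $z^-$ is the component of $z$ in $\bbH^-$. By Young's inequality, \eqref{eq:expand} therefore implies
\begin{equation}\label{eq:lower}
\cF_T(\rho)-\cF_T(\rho_u)\ge\tfrac14\|z\|^2-\|z^-\|^2-\|D(u)\|^2.
\end{equation}
Let $u,v\in\cU$, labelled so that $\cF_T(\rho_v)\le\cF_T(\rho_u)$, and set $\Delta=b(v)-b(u)$. Taking $\rho=\rho_v$ in~\eqref{eq:lower} gives
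\begin{equation}\label{eq:plus}
\tfrac14\|\Delta\|^2\le\|\Delta^-\|^2+\|D(u)\|^2.
\end{equation}

To bound $\Delta^-$, let $\bfm^0=\bfm(\rho_u)$, $\bfm^1=\bfm(\rho_v)$ and $\bfm^t=(1-t)\bfm^0+t\bfm^1$.
Every $\rho$ with $\bfm(\rho)=\bfm^t$ has $z^-=t\Delta^-$. Also, $\sum_kw_k^-(m^1_k-m^0_k)^2=T\|\Delta^-\|^2$, and both $\hat\cF_T(\bfm^0)$ and $\hat\cF_T(\bfm^1)$ are at most $\cF_T(\rho_u)$.
Using~\eqref{eq:lower} on the left and~\eqref{eq:convex} on the right,
\begin{equation}
-t^2\|\Delta^-\|^2-\|D(u)\|^2\le\hat\cF_T(\bfm^t)-\cF_T(\rho_u)\le-\frac{\delta T}2t(1-t)\|\Delta^-\|^2.
\end{equation}
For $t=\delta T/(4+\delta T)$ the right-hand side equals $-2t^2\|\Delta^-\|^2$, so $\|\Delta^-\|\le\|D(u)\|/t$.
By~\eqref{eq:plus}, $\|\Delta\|\le3\|D(u)\|/t$.
Since $v-u=\Delta+D(v)-D(u)$, the estimate~\eqref{eq:stable} holds with $K=1+3/t$, and Theorem~\ref{thm:stable} applies.
\end{proof}

\appendix

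\section{Classical inequalities}\label{app}

Let $\mu$ be a probability measure on a Euclidean space, with a density that is locally bounded above and away from zero.
By cutoff and mollification, \eqref{eq:LSI} extends to all locally Lipschitz $F\in L^2(\mu)$.
We use the following facts, which can be found in~\cite[Chapter~5]{BGL}.
\begin{itemize}
\item \emph{Bakry--\'Emery and Holley--Stroock criteria.} If $\mu\propto e^{-U+h}dx$ with $\He U\ge\gamma\id$, $\gamma>0$, and $h$ bounded, then $\mu$ satisfies~\eqref{eq:LSI} with constant $\gamma e^{-(\sup h-\inf h)}$.
\item \emph{Consequences of~\eqref{eq:LSI}.} If $\mu$ satisfies~\eqref{eq:LSI} with constant $\gamma$, so does $\mu^{\otimes N}$. Moreover, one has the Poincar\'e inequality $\var_\mu(g)\le\gamma^{-1}\E_\mu[|\nabla g|^2]$, and Herbst's bound $\log\E_\mu[e^g]\le\E_\mu[g]+\ell^2/(2\gamma)$ for $\ell$-Lipschitz $g$.
\item \emph{Entropy inequality.} For any probability measure $\nu$, $\E_\nu[g]\le H(\nu|\mu)+\log\E_\mu[e^g]$.
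\item \emph{Rothaus' inequality.} $\ent_\mu(F^2)\le\ent_\mu\big((F-\E_\mu[F])^2\big)+2\var_\mu(F)$.
\end{itemize}
They have the following well-known consequence.

\begin{lemma}\label{lem:mean}
Let $\mu$ satisfy~\eqref{eq:LSI} with constant $\gamma$, and let $\Psi$ be an $\ell$-Lipschitz map into a Hilbert space.
If $\nu=F^2\mu$ is a probability measure with $F$ locally Lipschitz and $I(\nu|\mu)<\infty$, then
\begin{equation}
\big\|\E_\nu[\Psi]-\E_\mu[\Psi]\big\|^2\le\frac{\ell^2}{\gamma^2}\,I(\nu|\mu).
\end{equation}
\end{lemma}

\begin{proof}
We have $H(\nu|\mu)\le I(\nu|\mu)/(2\gamma)<\infty$, so $\|\Psi\|$ is $\nu$-integrable by the entropy inequality and Herbst's bound.
Let $z=\E_\nu[\Psi]-\E_\mu[\Psi]$. The same two inequalities, applied to $g=\gamma\ell^{-2}(z,\Psi)$, give
\[
\frac\gamma{\ell^2}\|z\|^2\le H(\nu|\mu)+\frac\gamma{2\ell^2}\|z\|^2.
\]
Hence $\|z\|^2\le2\ell^2\gamma^{-1}H(\nu|\mu)\le\ell^2\gamma^{-2}I(\nu|\mu)$.
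\end{proof}

\end{document}
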